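\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{question}[thm]{Question}
\def\zz{\mathbb Z}\def\rr{\mathbb R}\def\qq{\mathbb Q}\def\ff{\mathbb F}\def\bA{\mathbb A}
\def\cO{\mathcal O}\def\cH{\mathcal H}\def\fp{\mathfrak p}
\def\ga{\gamma}\def\Ga{\Gamma}\def\La{\Lambda}\def\la{\lambda}\def\om{\omega}
\def\al{\alpha}\def\de{\delta}\def\ve{\varepsilon}\def\vp{\varphi}
\def\hL{\widehat\Lambda}\def\bG{\overline\Gamma}
\def\be{\mathbf e}\def\bff{\mathbf f}\def\bh{\mathbf h}

\begin{document}
\title{A local--global principle for domes over curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A \emph{dome} over a closed polygon in $\rr^3$ is a polyhedral surface made of
unit equilateral triangles and bounded by the polygon. We determine which
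polygons with algebraic vertices have a dome: exactly those that pass a parity
test in the Bruhat--Tits tree at every prime. In particular, Kenyon's problem is
decidable for these polygons. As applications, we classify the algebraic unit
rhombi and the planar unit rhombi that can be domed, and show that a polygon with
integer sides can be domed whenever its squared diagonals are algebraic integers.
\end{abstract}
\maketitle

\section{Introduction}

Unit equilateral triangles can be hinged together in so many ways that it is hard
to see what could keep them from spanning a given curve. It is just as hard to make
them close up exactly along that curve. In this paper we show that for curves with
algebraic vertices both difficulties are governed by the primes dividing the
denominators of the coordinates.

A closed polygon $\ga\subset\rr^3$ is an \emph{integral curve} if its sides have
integer lengths. We subdivide it into unit sides and assume that the resulting
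vertices are distinct. A \emph{dome over}~$\ga$ is a compact connected triangulated
surface, mapped to~$\rr^3$ so that every face becomes a unit equilateral triangle
and the boundary becomes~$\ga$. As in~\cite{GP}, a dome need not be embedded,
immersed or orientable.

\begin{question}[Kenyon's problem, see~\cite{GP}]\label{q:main}
Which integral curves can be domed?
\end{question}

Kenyon asked whether all of them can. Glazyrin and Pak~\cite{GP} showed that a unit
rhombus $\rho(a,b)$ with algebraically independent diagonals $a,b$ cannot. They also
proved that the curves which can be domed are dense and include the regular polygons.
Anan'in and Korshunov~\cite{AK} showed that the boundaries of orientable domes have
measure zero, and Miranda~\cite{Mir} extended their method to cobordisms. Convex domes
are studied in~\cite{MIT}. The obstructions in \cite{GP,AK,Mir} say nothing about a
given curve with algebraic vertices, and \cite{GP} leaves open even the triangle with
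sides $(2,2,1)$.

We answer Question~\ref{q:main} for all such curves. Let $K\subset\rr$ be a number field
containing $\sqrt3$ and the coordinates of the vertices of~$\ga$. Let $\fp$ be a prime
of~$K$, with completion $K_\fp$ and ring of integers~$\cO_\fp$, and put
$q(x)=x_1^2+x_2^2+x_3^2$. The lattices $\La\subset K_\fp^3$ that are maximal subject to
$q(\La)\subset\cO_\fp$ are the vertices of the \emph{Bruhat--Tits tree}~$T_\fp$. Two of
them are adjacent if their intersection has index $|\cO_\fp/\fp|$ in each. To an edge
$\om=\{\La,\La'\}$ we attach the additive group
$$
M_\om=\bigl\{x\in\La\cap\La' \,:\, q(x)\equiv n^2 \bmod \fp \ \text{ for some } n\in\zz\bigr\}.
$$
Deleting $\om$ cuts the tree into two halves. Fix either half, and call a unit side $[xy]$
of~$\ga$ \emph{far} if $x-y$ lies in no lattice of that half. We say that $\ga$ is
\emph{balanced at}~$\fp$ if, for every~$\om$, each coset of $M_\om$ contains an even number
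of endpoints of far sides, counted with multiplicity.

\begin{thm}\label{t:main}
An integral curve with algebraic vertices can be domed if and only if it is balanced at
every prime. This condition can be checked by a finite computation.
\end{thm}

For quadrilaterals the tree disappears from the statement.

\begin{thm}\label{t:rhombi}
A unit rhombus $\rho(a,b)$ with algebraic diagonals $a,b>0$ can be domed if and only if, at
every prime $\fp$ of $\qq(a,b)$ at which one diagonal is not integral, the other diagonal is
congruent modulo~$\fp$ to a rational integer.
\end{thm}

Thus a unit rhombus with rational diagonals can be domed exactly when their denominators are
coprime. Likewise, $\rho(\sqrt2,\frac17)$ can be domed and $\rho(\sqrt2,\frac15)$ cannot, because
$2$ is a square modulo~$7$ but not modulo~$5$. In the plane no algebraicity assumption is needed.

\begin{thm}\label{t:planar}
Let $0<a<2$. The planar unit rhombus with diagonal $a$ can be domed if and only if $a$ is an
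algebraic integer.
\end{thm}

This determines the set that Glazyrin and Pak conjectured to be countable and to
miss~$\frac12$ \cite[Conj.~5.7 and~5.9]{GP}. Our last application gives a large supply of domes.

\begin{thm}\label{t:integral}
A polygon with integer sides can be domed if the squared distances between its corners are
algebraic integers.
\end{thm}

This covers the regular polygons, the polygons with corners in~$\zz^3$ and integer sides, and
all integer-sided triangles. In particular, the triangle $(2,2,1)$ can be domed, contrary to
\cite[Conj.~5.1]{GP}. We do not characterize the boundaries of orientable domes, nor do we treat
general curves with transcendental vertices; see Section~\ref{s:big}.

\subsection*{Outline of the paper}
Section~\ref{s:nec} shows that balance is necessary. Most of the work goes into the converse.
In Section~\ref{s:roots} we state the Main Lemma, which concerns curves inside a single lattice,
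and collect the arithmetic tools. The only deep external result is Moret-Bailly's local--global
principle. The Main Lemma is proved in Section~\ref{s:main}, and the four theorems in
Section~\ref{s:proofs}. Sections~\ref{s:big} and~\ref{s:fin} contain open problems and the
sources of our methods.

\subsection*{Notation}
Let $\bA$ be the field of real algebraic numbers and $\cO$ its ring of integers. All number fields
$K,L$ lie in~$\bA$ and contain~$\sqrt3$. We put $b(x,y)=q(x+y)-q(x)-q(y)=2\,x\cdot y$. Unit vectors
$u,v$ with $b(u,v)=-1$ are said to form a \emph{unit triangle}, with sides $u$, $v$ and $u+v$.

\section{Curves which can be domed are balanced}\label{s:nec}

\subsection{Domes and homology}
Let $X$ be the simplicial complex with vertex set~$\bA^3$ whose edges and faces are the unit
segments and the unit equilateral triangles. Put $\cH=H_1(X;\ff_2)$.

\begin{lemma}\label{l:hom}
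An integral curve $\ga$ with vertices in $\bA^3$ can be domed if and only if its class in $\cH$ is zero.
\end{lemma}

\begin{proof}
Domes over $\ga$ of a fixed combinatorial type are the real solutions of a polynomial system
over~$\bA$. Since $\bA$ is real closed, a dome can be replaced by one with vertices in~$\bA^3$.
The sum of its faces is a chain with boundary~$\ga$.

Conversely, take the triangles of such a chain, together with an abstract polygon $D$ bounded
by~$\ga$. Every edge of $X$ occurs an even number of times among their sides. Glue equal sides in
pairs to get a closed surface, choosing the pairing that gives the most vertices. No two edges of this
surface have the same endpoints. Otherwise one of the two other pairings of the four sides involved
would split the link of an endpoint, and so increase the number of vertices. Now take the component
containing $D$ and remove the interior of~$D$.
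\end{proof}

\subsection{The tree of lattices}\label{ss:tree}
For odd $\fp$ take the standard lattice in~$K_\fp^3$, and for even $\fp$ take the lattice spanned by a
unit triangle and its unit normal. In both cases there is a basis $H,E,F$ with
\begin{equation}\label{eq:form}
q(xH+yE+zF)=\ve x^2+yz,\qquad \ve\in\cO_\fp^\times .
\end{equation}
So $q$ is a unit multiple of the determinant on traceless $2\times2$ matrices, and the maximal lattices
are the traceless parts of the maximal orders. We use two standard facts, see \cite[\S\S82, 91]{OM} and
\cite[Ch.~II, \S1]{Ser}. First, every finitely generated module on which $q$ is integral lies in a maximal
lattice. Second, every finite geodesic in $T_\fp$ has the form
\begin{equation}\label{eq:path}
\langle H,\ \pi^{-j}E,\ \pi^{j}F\rangle,\qquad 0\le j\le d,
\end{equation}
for a basis as in~\eqref{eq:form} and a uniformizer~$\pi$.

It follows that the maximal lattices containing a given vector form a subtree. It also follows that
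$q\equiv\ve x^2 \bmod\fp$ on the intersection of two adjacent lattices, so $M_\om$ is indeed a group.
Finally:
\begin{equation}\label{eq:convex}
\begin{gathered}
\text{a vector of integer length that lies in $\La$ and in $\La'$}\\
\text{lies in $M_\om$ for every edge $\om$ between $\La$ and $\La'$.}
\end{gathered}
\end{equation}

\subsection{The obstruction}\label{ss:obs}
Fix an edge $\om$ and a half of the tree. For each edge $e=[xy]$ of $X$ with $x,y\in K^3$, choose a maximal
lattice containing $x-y$. Put $\partial_\om e=0$ if this lattice lies in the fixed half, and otherwise put
$$
\partial_\om e=[x+M_\om]+[y+M_\om]\ \in\ \ff_2\bigl[K_\fp^3/M_\om\bigr].
$$
By~\eqref{eq:convex} the choice of lattice does not matter. Extend $\partial_\om$ linearly. Then $\ga$ is balanced
at $\fp$ exactly when $\partial_\om\ga=0$ for all~$\om$. If $\ga=[v_1\ldots v_n]$ and $\La_i$ is the lattice chosen
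for $[v_iv_{i+1}]$, then
\begin{equation}\label{eq:marked}
\partial_\om\ga=\sum_{i\,:\ \om\text{ separates }\La_{i-1}\text{ from }\La_i}[v_i+M_\om].
\end{equation}
This does not depend on the half. It vanishes unless $\om$ lies on one of $n$ finite paths. It vanishes for all
$\om$ unless $\fp$ divides $2$ or a denominator of a coordinate, since otherwise we can take all
$\La_i=\cO_\fp^3$. So balance is a finite computation.

\begin{lemma}\label{l:nec}
Whether $\ga$ is balanced at every prime does not depend on~$K$. If $\ga$ can be domed, then it is balanced at
every prime.
\end{lemma}

\begin{proof}
Let $L\supset K$, and fix a prime of $L$ over~$\fp$. By \eqref{eq:form} and~\eqref{eq:path}, extension of scalars
embeds a subdivision of $T_\fp$ in the tree of~$L$. If $\om'$ is one of the pieces of~$\om$, then
$M_{\om'}\cap K_\fp^3=M_\om$, again by~\eqref{eq:path}. Choose all $\La_i$ in~$T_\fp$. By~\eqref{eq:marked},
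$\partial_{\om'}\ga$ vanishes if and only if $\partial_\om\ga$ does, and the edges outside $T_\fp$ give no condition.

If $\ga$ can be domed, we may therefore assume that it bounds a $2$-chain with vertices in~$K^3$. The three sides
of a unit triangle lie in one maximal lattice, so $\partial_\om$ vanishes on its boundary.
\end{proof}

\section{Lattices and their roots}\label{s:roots}

\subsection{Mapping the proof of sufficiency}
From now on a \emph{lattice defined over~$K$} is the $\cO$-span $\La\subset\bA^3$ of an $\cO_K$-lattice in $K^3$ all
of whose completions are maximal. Any finite set of vectors on which $q$ and $b$ take values in $\cO$ lies in a
lattice. A \emph{root} of $\La$ is a unit vector $u\in\La$ with $b(u,\La)=\cO$. Since $b(u,u)=2$, this is a condition
on $u$ modulo~$2\La$. The sides of a unit triangle in $\La$ are roots.

\begin{lemma}[Main Lemma]\label{l:main}
A closed walk whose steps are roots of one lattice is zero in~$\cH$.
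\end{lemma}

We encode walks from the origin as words in letters~$\tau_u$, where $u\in\bA^3$ is a unit vector and
$\tau_{-u}=\tau_u^{-1}$. Conjugating a closed walk translates its homology class, so the closed walks that vanish
in $\cH$ form a normal subgroup. Let $\Ga$ be the quotient. Linear isometries of $\bA^3$ act on~$\Ga$, and
$\tau_u\tau_v=\tau_{u+v}$ for every unit triangle. Let $\Ga_\La\subset\Ga$ be generated by the roots of~$\La$, and let
$\cH_\La\subset\cH$ be its subgroup of closed walks. We prove that $\cH_\La$ is trivial in three stages:
\begin{enumerate}
\item commutators are central in $\Ga_\La$;
\item modulo fourth powers, $\tau_u$ depends only on $u$ modulo a fixed integer~$N$;
\item modulo $N$ the unit sphere contains straight lines, and these give enough relations to compute the group.
\end{enumerate}

\subsection{The local--global principle}\label{ss:MB}
We use the following case of \cite[Th\'eor\`eme~1.3]{MB}, which refines a theorem of Rumely~\cite{Rum}.

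\begin{thm}[Moret-Bailly]\label{t:MB}
Let $Z$ be a smooth, geometrically irreducible, locally closed subvariety of an affine space over a number field
$K\subset\bA$, $K\ne\qq$. Suppose that for every $p$ and every embedding $K\to\overline\qq_p$, the variety $Z$ has a point
with coordinates in the ring of integers~$\overline\zz_p$. Then every nonempty open subset of $Z(\rr)$ contains a point with
coordinates in~$\cO$.
\end{thm}

In the terms of~\cite{MB}, the Skolem datum is the closure of $Z$ over $\cO_K$ with a condition at one real place. It is
incomplete because $K$ has another archimedean place. Lying in a lattice, preserving a lattice and satisfying a congruence
all amount to the integrality of finitely many affine functions, which we take as coordinates.

Over $\overline\zz_p$, every lattice is the module of traceless $2\times2$ matrices with $q=-\det$, and rotations are
conjugations. A root is a matrix $u$ with $u^2=1$ that is not scalar modulo the maximal ideal. It has a cyclic vector~$e$,
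and in the basis $e,ue$ it is the transposition matrix. Hence all roots are conjugate, and each is a side of a unit triangle.
If $p\mid N$, then two roots congruent modulo $N$ have a common cyclic vector, so they are conjugate by a matrix congruent to
$1$ modulo~$N$.

Given an integer $N>1$, put
$$
\zz_N=\prod_{p\mid N}\zz_p,\qquad R=\cO\otimes\zz_N,\qquad \hL=\La\otimes\zz_N .
$$
Then $R/N^j=\cO/N^j$, and $R$ is the union of the rings $\cO_L\otimes\zz_N=\prod_{\fp\mid N}\cO_\fp$. A polynomial system over
one of these rings is solvable in $R$ as soon as it has an integral solution in a finite extension of each~$L_\fp$. Indeed, by
weak approximation and Krasner's lemma, there is a polynomial over $L$ with a real root whose irreducible factors over each
$L_\fp$ all define the required extension. In particular, monic polynomials over $R$ have roots, every unit of $R$ is a square,
and $\hL$ has a basis as in~\eqref{eq:form} with $\ve=1$. Also, for any monic $f\in R[x]$, every element of $R$ is a sum, and
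a difference, of two elements $t$ with $f(t)\in R^\times$. Roots of $\hL$ are defined like those of~$\La$.

Let $G$ be the group of rotations of~$\La$, and let $G(N)$ be the normal subgroup acting trivially on $\La/N\La$.

\begin{lemma}\label{l:approx}
{\rm(a)} Every unit vector, unit triangle or rotation of $\hL$ is congruent modulo any given power of $N$ to one of~$\La$.
The latter can be taken in any nonempty open set of real unit vectors, triangles or rotations. The same holds for unit
triangles having a given root of $\La$ as a side.

{\rm(b)} If $v,v'$ are roots of $\La,\La'$, then some rotation takes $(\La,v)$ to $(\La',v')$. If $\La=\La'$ and
$v\equiv v'\bmod N\La$, it can be taken in~$G(N)$.
\end{lemma}

\begin{proof}
In each case the objects sought form a sphere, a circle or a copy of $SO(3)$. The required local points are either given or
supplied by the matrix model. Apply Theorem~\ref{t:MB}.
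\end{proof}

\subsection{Generic elements}
Throughout, $\vp(x)=x(x+1)(x^2-3)(x^2-4)$. Call $c\in\cO_L/N$ \emph{generic} if it generates this ring and $\vp(c)$ is invertible.

\begin{lemma}\label{l:mono}
Given $N$, every number field lies in a number field $L$ such that each element of $\cO_L/N$ is a sum of two generic elements.
\end{lemma}

\begin{proof}
Adjoin a real root of a monic polynomial of large odd degree that is irreducible modulo every prime over~$N$. The number of
primes over $N$ stays fixed and their residue fields become large. An element $c$ generates $\cO_\fp$ over $\zz_p$ if its residue
generates the residue field and $c$ differs from the Teichm\"uller lift of that residue by a uniformizer. If this holds at each
$\fp\mid N$, and the residues at different primes over the same $p$ have different minimal polynomials, then $c$
generates~$\cO_L/N$. So the proportion of generic elements tends to~$1$. It suffices that it exceed~$\frac12$.
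\end{proof}

\begin{lemma}\label{l:gen}
Let $\ell:\hL\to R$ be a surjective linear form, and let $u\in\bA^3$ be a unit vector. Then $\Ga_\La$ is generated by the roots $v$
with $\vp(\ell(v))\in R^\times$ and $|b(u,v)|<\frac32$.
\end{lemma}

\begin{proof}
We split a root as $v=v_1+v_2$ along a unit triangle, and then split each $v_i$ in the same way. First work over a residue
field~$\overline\ff_p$, $p\mid N$, where we may take $v=H+E$. The possible $v_1$ form the curve $x^2+y(1-2x)=1$ in the plane
$b(v,\cdot)=1$. This is a smooth conic, or two crossing lines if $p=3$.

At most one of its points has $\ell=\la\, b(v_1,\cdot)$ for some~$\la$. Indeed, $\la=\ell(v)$, so $v_1$ is determined modulo the radical
of~$b$, and then determined by $q(v_1)=1$. Thus after one general splitting we may assume that $\ell$ is not a multiple of
$b(v,\cdot)$. Then $\ell$ is nonconstant on some component of the curve. At a general point of that component,
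$\vp(\ell(v_1))$ and $\vp(\ell(v_2))$ are nonzero.

General points are smooth, so they lift to~$\hL$, and Lemma~\ref{l:approx}(a) gives such splittings in~$\La$. In the second
splitting we choose the real position so that $b(u,v_1)$ is close to $\frac12 b(u,v)$.
\end{proof}

\subsection{Common roots}
Two lattices defined over $K$ are \emph{neighbors} at $\fp$ if their completions at $\fp$ span an edge $\om$ of $T_\fp$ and their other
completions agree. We then put $M(\La,\La')=\La\cap\La'\cap K^3\cap M_\om$.

\begin{lemma}\label{l:common}
The roots of $\La$ generate $\La$ as a group. If $\La,\La'$ are neighbors at $\fp\mid p$, then the group generated by their common
roots contains $p\La$ and $M(\La,\La')$.
\end{lemma}

\begin{proof}
Let $C$ be the group generated by the common roots, and let $N$ be a multiple of~$2p$. We can write $\hL=\langle H,E,F\rangle$ and
$\hL'=\langle H,\pi^{-1}E,\pi F\rangle$ with $\ve=1$, where $\pi\in R$ is a uniformizer at $\fp$ and is $1$ at the other primes
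of~$K$. Put $\varpi=\pi$ if $p$ is odd and $\varpi=\sqrt\pi$ if $p=2$. The first claim is the case $\La'=\La$, $\pi=\varpi=1$ of
what follows.

Let $x=1+\varpi t$, where $t$ and $t+2$ are units. Then $\zeta=(1-x^2)/\pi$ is a unit, and for every unit $y$ the vector
\begin{equation}\label{eq:common}
xH+yE+\pi\zeta y^{-1}F
\end{equation}
is a root of both $\hL$ and~$\hL'$. By Lemma~\ref{l:approx}(a), the common roots of $\La,\La'$ are dense in the real sphere.

Let $u,v$ be common roots. There is an integer $m_0>0$ such that the rotation $g$ about $u$ through an angle $\theta$ preserves both
lattices whenever $\sin\theta$ and $1-\cos\theta$ lie in~$m_0\cO$. This holds if $\cos\theta=1-m_0^2a$ with $a\in\cO$ small and positive.
Then $C$ contains $2v-gv-g^{-1}v=2m_0^2a\,v^\perp$, where $v^\perp$ is the component of $v$ orthogonal to~$u$. Such $a$ generate $\cO$
additively. Using three independent vectors~$v^\perp$, we get $C\supset m\La$ for an integer $m>0$.

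Take $N$ divisible by~$m$. By Lemma~\ref{l:approx}(a), it is now enough to find the group generated by the vectors~\eqref{eq:common}.
There are units with $y_1+y_2=y_3+y_4$ for which $y_1^{-1}+y_2^{-1}-y_3^{-1}-y_4^{-1}$ is a unit, and they can be scaled by any unit. So the
group contains $\pi RF$, and likewise~$RE$. Varying~$t$, we see that it is
$$
(\zz+\varpi R)H+RE+\pi RF .
$$
This contains~$p\hL$. The $H$-coordinate of a vector of $M(\La,\La')$ is congruent to $\pm n$ modulo $\varpi$ in each factor, for one
integer~$n$. We are free to change the sign of $H$ in some factors so that all signs are plus. So this vector lies in $C$ as well.
\end{proof}

\section{Proof of the Main Lemma}\label{s:main}

\subsection{Sliding planar rhombi}
For unit vectors $u,v$, let $P(u,v)\in\cH$ be the class of the planar rhombus $\tau_u\tau_v\tau_u^{-1}\tau_v^{-1}$. We have
$P(u,v)=P(v,u)$. Moreover $P(u,v)=0$ if $b(u,v)$ is $\pm1$ or~$0$, the dome being two triangles or a square pyramid.

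\begin{prop}\label{p:central}
If $u,v$ are roots of~$\La$, then $P(u,v)$ is invariant under translation by~$\La$.
\end{prop}

\begin{proof}
Fix a prime~$p$, and let the subscript $(p)$ denote the tensor product with~$\zz_{(p)}$. Let $W(u,v)$ be the group of $x\in\bA^3$
such that translation by $mx$ fixes $P(u,v)$ for some integer $m$ prime to~$p$. It suffices to show that $\La\subset W(u,v)$ for each~$p$.

If $v_1,v_2$ form a unit triangle, then $P(u,v_1+v_2)$ is the sum of $P(u,v_1)$ and a translate of $P(u,v_2)$. Hence
\begin{equation}\label{eq:add}
W(u,v_1+v_2)\supset W(u,v_1)\cap W(u,v_2).
\end{equation}

Call a pair of unit vectors $u,v$ \emph{good} if $c=b(u,v)$ lies in~$\cO_{(p)}$, if $\vp(c)$ is a unit there, and if $|c|<\sqrt3$. Let
$\nu$ be a unit normal to such a pair, and let $\Pi(u,v)$ be the $\cO_{(p)}$-span of $u,v,\nu$. Since $4-c^2$ is a unit, $\Pi(u,v)$ is
the set of all $x$ for which $q(x)$, $b(x,u)$ and $b(x,v)$ lie in~$\cO_{(p)}$. The unit vector
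\begin{equation}\label{eq:w}
w=\frac{cu-2v}{4-c^2}+\sqrt{\frac{3-c^2}{4-c^2}}\ \nu
\end{equation}
has $b(u,w)=0$ and $b(v,w)=-1$. So $\tau_w$ commutes with $\tau_u$ and~$\tau_v$, which gives $w\in W(u,v)$ and $P(u,v+w)=P(u,v)$.

For $\de\in\{1,\sqrt2,2\}$, consider the statement
$$
S(\de):\qquad \de\,\cO u\subset W(u,v)\ \text{ for all unit vectors $u,v$ with }\ b(u,v)\in\cO_{(p)}.
$$
For a good pair, $u,v,v+w$ is a basis of $\Pi(u,v)$, and $P(u,v)=P(v,u)=P(v+w,u)$. Therefore
\begin{equation}\label{eq:SPi}
S(\de)\ \text{ implies }\ \de\,\Pi(u,v)\subset W(u,v)\ \text{ for all good pairs.}
\end{equation}
A good pair of roots has $\La\subset\Pi(u,v)$. By Lemma~\ref{l:gen} with $N=p$ and $\ell=b(u,\cdot)$, for any roots $u,v$ the class
$P(u,v)$ is a sum of translates of classes $P(u,v')$ of good pairs of roots. So it remains to prove~$S(1)$.

\smallskip\noindent{\em First step: reduction to generic pairs.}
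Fix $a\in\cO$ and a pair $u,v$ with $c\in\cO_{(p)}$. We may assume $|c|<2$, since otherwise $P(u,v)=0$. Take $L\ni a,c,\sqrt2$ as in
Lemma~\ref{l:mono}, with $N=p$. Write $c=c_1+c_2$ with $c_i\in\cO_{L,(p)}$ generic modulo~$p$. As $p\cO_L$ is dense in~$\rr$, we can arrange
that $|c_i|<1$. Then $c_1^2+c_1c_2+c_2^2<3$, so there is a unit triangle $v=v_1+v_2$ with $b(u,v_i)=c_i$. By~\eqref{eq:add}, to prove $S(\de)$
it suffices to show that $\de\cO_Lu\subset W(u,v)$ when $c$ is generic and $|c|<1$. We assume this from now on and write $W=W(u,v)$.

\smallskip\noindent{\em Second step: proof of $S(2)$.}
The class $P(u,v)$, and hence~$W$, is preserved by three linear isometries: the reflection in the plane of $u$ and~$v$, the reflection
exchanging $u$ and~$v$, and the rotation $g$ about $u$ with $gv=v+w$. Suppose $tw\in W$. Applying the reflections to~\eqref{eq:w}, we find that
$$
t\,\frac{u-v}{2-c}\in W,\qquad t\,\frac{u+v}{2+c}\in W .
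$$
Applying $1-g$ to the first vector gives $tw/(2-c)\in W$. By Nakayama's lemma, $1/(2-c)$ generates $\cO_{L,(p)}$ as a $\zz_{(p)}$-algebra.
Starting from $t=1$, we conclude that
\begin{equation}\label{eq:OL}
\cO_L\,w\subset W,\qquad \cO_L(u\pm v)\subset W .
\end{equation}
This proves $S(2)$, which is the same as $S(1)$ for odd~$p$.

\smallskip\noindent{\em Third step: for $p=2$, $S(\sqrt2\,\de)$ implies $S(\de)$.}
Put $\Pi=\Pi(u,v)$. If $x^2\equiv y^2 \bmod 2$ in $\cO_{(2)}$, then $x\equiv y\bmod\sqrt2$. So \eqref{eq:w} gives
$cw\equiv u+(c+1)\nu \bmod \sqrt2\,\Pi$. By \eqref{eq:SPi} and~\eqref{eq:OL},
$$
\de\cO_L\bigl(u+(c+1)\nu\bigr)\subset W .
$$
Choose $j=\pm1$ with $|c+j|<1$. Since $2-jc-c^2>0$, there is a unit vector $w_1$ with $b(u,w_1)=j$ and $b(v,w_1)=-1$. Put $v'=v+w_1$.
Then $P(u,v')=P(u,v)$, the number $b(u,v')=c+j$ is generic modulo~$2$, and $\Pi(u,v')=\Pi$. A unit normal $\nu'$ to $u,v'$ satisfies
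$b(\nu',\Pi)\subset2\cO_{(2)}$. So $\nu'$ is a multiple of $\nu$ modulo~$2\Pi$, and $q(\nu')=1$ gives $\nu'\equiv\nu\bmod\sqrt2\,\Pi$. The last
display, applied to $u,v'$, now gives $\de\cO_L(u+c\nu)\subset W$. Subtracting, we get $\de\cO_L\nu\subset W$, and then $\de\cO_Lu\subset W$.

Applying the third step twice completes the proof.
\end{proof}

\subsection{Fourth powers}\label{ss:fourth}
By Proposition~\ref{p:central}, commutators are central in~$\Ga_\La$. They lie in~$\cH$, so they have order at most~$2$. Hence squares are
central, and $x\mapsto x^4$ is a homomorphism. It kills~$\cH_\La$, so it defines a homomorphism $s_\La$ from $4\La$ to the center
of~$\Ga_\La$, with $s_\La(y)$ a walk ending at~$y$. Put $\bG=\Ga_\La/s_\La(4\La)$. We have a $G$-equivariant exact sequence
$$
1\to\cH_\La\to\bG\to\La/4\La\to0 .
$$
The subgroup $\bG^2$ generated by squares is central and has exponent~$2$. Let $A=\bG/\bG^2$. This is an $\ff_2$-vector space, which we write
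additively.

If $\La,\La'$ are neighbors at $\fp\mid p$, then $s_\La=s_{\La'}$ on~$4p\La$, by Lemma~\ref{l:common}. Passing along a chain of neighbors, we obtain:
\begin{equation}\label{eq:s}
\text{if $\La,\La'$ differ only at primes over $N$, then $s_\La=s_{\La'}$ on $4N^j\La$ for large $j$.}
\end{equation}

\subsection{Congruent roots}
We first find one coincidence in~$A$, and then spread it by rotations.

\begin{lemma}\label{l:seed}
There are non-parallel roots $u,u'$ of $\La$ with $\tau_u=\tau_{u'}$ in~$A$.
\end{lemma}

\begin{proof}
By Lemma~\ref{l:approx}(b), it is enough to do this for one lattice. By the intermediate value theorem there is
$\al\in(\frac\pi6,\frac\pi4)$ with $-\cos6\al=\sqrt3\sin\al$. The number $\xi=2\sin\al$ satisfies
$$
\xi^6-6\xi^4+9\xi^2-\sqrt3\,\xi-2=0,
$$
so $\xi$ and $2/\xi$ lie in~$\cO$. Put $r=1/\xi<1$ and
$$
v_j=\bigl(r\cos2j\al,\ r\sin2j\al,\ \sqrt{1-r^2}\bigr),\qquad 0\le j\le6 .
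$$
Let $\iota$ be the half-turn about the vertical axis. Then
$$
q(v_i-v_j)=\frac{\sin^2(i-j)\al}{\sin^2\al}\in\zz[\xi],\qquad
q(v_i-\iota v_j)=\frac{\cos^2(i-j)\al}{\sin^2\al}=\frac4{\xi^2}-q(v_i-v_j).
$$
So all $v_j$ and $\iota v_j$ lie in one lattice.

Put $d(v)=\tau_v+\tau_{\iota v}\in A$. The vector $v_{j+1}-v_j$ is a horizontal unit vector, which $\iota$ reverses, so $d(v_{j+1})=d(v_j)$.
Since $q(v_0-\iota v_6)=3$, the vector $u=v_0+\iota v_6$ is a unit vector, and $d(u)=d(v_0)+d(v_6)=0$. This $u$ is not horizontal, and it is not
vertical because $\sin6\al\ne0$. Take $u'=\iota u$.
\end{proof}

\begin{lemma}\label{l:open}
If $u,u'$ are non-parallel roots, then their stabilizers in $G$ generate a subgroup containing some~$G(N)$.
\end{lemma}

\begin{proof}
Let $T,T'\subset SO(3)$ be the algebraic groups of rotations about $u$ and~$u'$, and let $\mu:T\times T'\times T\times T'\to SO(3)$ be the product map.
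Putting $y_1=t_1u'$ and $y_2=t_1t_2u$ identifies the complex fiber of $\mu$ over $g$ with the set of pairs of unit vectors such that
$$
u\cdot y_1=y_1\cdot y_2=y_2\cdot gu'=u\cdot u' .
$$
For general $g$ this is a double cover of the conic traced by~$y_1$, with discriminant $(1-s)(1+s-2(u\cdot u')^2)$, where $s=y_1\cdot gu'$.
The discriminant has simple zeros where $s=1$. So over a dense Zariski open set $V\subset SO(3)$, the map $\mu$ is smooth with geometrically
irreducible fibers.

Choose a number field over which all these data are defined. We claim that there are $m\ge2$ and $N$ such that every $g\in G(N)$ is a product of $m$
values of $\mu$ at real points, and also at $\overline\zz_p$-points for every $p$-adic embedding, and that the same is true of all nearby
rotations. Here integrality refers to~$\La$. Over $\rr$ this holds because the image of $\mu$ has interior points and $SO(3)$ is compact and
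connected. At all but finitely many primes the three groups have smooth connected reduction, and the reduction of $\mu$ is generically smooth.
By Hensel's lemma, the values of $\mu$ at integral points then include every integral rotation whose reduction lies in a certain dense open
set. Every integral rotation is a product of two of these. At each remaining prime the values at integral points contain a nonempty open set,
so the products of two of them contain a neighborhood of~$1$. These finitely many neighborhoods determine~$N$.

For $g\in G(N)$, consider
$$
Z=\bigl\{(x_0,\ldots,x_m)\,:\,\mu(x_0)\cdots\mu(x_m)=g,\ \ \mu(x_0)\in V\bigr\}.
$$
Forgetting $x_0$ is a smooth map with geometrically irreducible fibers onto an open subset of a torus. So $Z$ is smooth and geometrically
irreducible. To get its real and $p$-adic integral points, choose $x_0$ near $1$ with $\mu(x_0)\in V$ and use the claim. By Theorem~\ref{t:MB},
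there is a point of $Z$ all of whose factors lie in~$G$.
\end{proof}

\begin{prop}\label{p:cont}
There is an integer~$N$, divisible by~$4$, such that $G(N)$ acts trivially on $\bG$ for every lattice~$\La$. Consequently $\tau_v=\tau_{v'}$ in $\bG$
for all roots $v\equiv v'\bmod N\La$.
\end{prop}

\begin{proof}
By Lemmas~\ref{l:seed} and~\ref{l:open}, some $G(N_0)$ fixes $\tau_u\in A$. Since $G(N_0)$ is normal and $G$ is transitive on roots, $G(N_0)$ acts
trivially on~$A$. Let $g\in G(N_0)$ and $x\in\bG$. Then $gx=xz$ with $z\in\bG^2$. Hence $g$ fixes all squares, and $g^2x=xz^2=x$.

By Lemma~\ref{l:approx}(a) we can choose $g$ so that $g^2u$ is not parallel to~$u$. Then $\tau_u=\tau_{g^2u}$ in~$\bG$, and the same use of
Lemma~\ref{l:open} shows that some $G(N)$ acts trivially on~$\bG$. The rest follows from Lemma~\ref{l:approx}(b).
\end{proof}

\subsection{Lines on the sphere}
Fix this~$N$, and a basis $H,E,F$ of $\hL$ in which $q=x^2+yz$. For a root $v$ of~$\hL$, let $\tau_v\in\bG$ be the class of any root of $\La$
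congruent to it modulo~$N$. By Lemma~\ref{l:approx} and Proposition~\ref{p:cont}, this is well defined, the relation $\tau_u\tau_v=\tau_{u+v}$ holds
for unit triangles in~$\hL$, and the rotations of $\hL$ act on $\bG$ compatibly, through their reductions modulo~$N$. We use the rotations
\begin{align*}
U_t&:\ (H,E,F)\mapsto(H-2tE,\ E,\ F+tH-t^2E), && t\in R,\\
D_\la&:\ (H,E,F)\mapsto(H,\ \la E,\ \la^{-1}F), && \la\in R^\times,\\
\sigma&:\ (H,E,F)\mapsto(-H,\ F,\ E).
\end{align*}
We have $U_sU_t=U_{s+t}$ and $D_\la U_tD_\la^{-1}=U_{\la t}$. Diagonal matrices in $SL_2$ are products of elementary ones, and units of $R$ are squares.
So every $D_\la$ is a product of rotations $U_t$ and $\sigma U_t\sigma$.

The line $H+RE$ consists of unit vectors. Let $B\subset\bG$ be generated by the roots on this line. They include all $H+yE$ with $y\in R^\times$.

\begin{lemma}\label{l:line}
The group $B$ maps isomorphically onto the image of $\zz H+RE$ in $\hL/4\hL$.
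\end{lemma}

\begin{proof}
Surjectivity is clear. Consider a word $\prod\tau_{v_i}^{\ve_i}$ in these roots, $\ve_i=\pm1$, with $\sum\ve_iv_i\in4\hL$. After appending fourth powers
we may assume that $\sum\ve_iv_i=0$, and in particular $\sum\ve_i=0$.

We evaluate the word in another lattice, from which the line looks small. Put $g=U_{1/2N}D_{1/N}$, and let $\La'$ be the lattice that agrees
with $\La$ away from $N$ and has $\hL'=g\hL$. Since
$$
H+yE=g\bigl(H+(1+Ny)E\bigr),
$$
all $v_i$ are roots of $\hL'$, and they are congruent to each other modulo~$N\hL'$.

Choose roots $u_i$ of $\La$ congruent to $v_i$ modulo a high power of~$N$. They are also roots of~$\La'$, congruent to each other modulo~$N\La'$.
Proposition~\ref{p:cont} for $\La'$ gives $\tau_{u_i}=\tau_{u_1}s_{\La'}(u_i-u_1)$ in~$\Ga$. Therefore $\prod\tau_{u_i}^{\ve_i}=s_{\La'}(x)$, where
$x=\sum\ve_iu_i$. As $x$ is divisible by a high power of~$N$, \eqref{eq:s} gives $s_{\La'}(x)=s_\La(x)$, which is trivial in~$\bG$.
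\end{proof}

Let $\bh$ and $\be(y)$ be the elements of $B$ over $H$ and~$yE$. Put $\bh'=\sigma\bh^{-1}$ and $\bff(z)=\sigma\be(z)$. The maps $\be$ and $\bff$ are
homomorphisms from $R$ to~$\bG$. Since $U_t$ and $D_\la$ preserve~$B$, they act on it as they do on vectors. In particular,
$D_\la\be(y)=\be(\la y)$ and $D_\la\bff(z)=\bff(z/\la)$. Also
\begin{equation}\label{eq:hf}
\tau_{H+zF}=\bh'\,\bff(z)\qquad\text{for } z\in R^\times .
\end{equation}

Call the $F$-coordinate of a vector its \emph{height}. By Lemma~\ref{l:gen}, $\bG$ is generated by the roots of invertible height. These are the
vectors $U_t(H+zF)$ with $z\in R^\times$. We need two kinds of unit triangles. The first is
\begin{equation}\label{eq:tri}
(H+zF)+\bigl(H-3z^{-1}E\bigr)=U_{1/z}(H+zF).
\end{equation}
The second has sides of any given invertible heights $z_1$, $z_2$, $z_1+z_2$. It exists because $b\bigl(H+z_1F,\,U_t(H+z_2F)\bigr)=-1$ is a quadratic
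equation in $t$ with invertible leading coefficient.

\subsection{The abelian quotient}

\begin{lemma}\label{l:ab}
The map $A\to\hL/2\hL$ is an isomorphism.
\end{lemma}

\begin{proof}
Let $A_0$ be its kernel. By Lemma~\ref{l:line}, the image of $B$ in $A$ meets $A_0$ trivially. Let $Q$ be the quotient of $A$ by this image, and let
$Q^U\subset Q$ be the subspace fixed by all~$U_s$.

\smallskip\noindent{\em First step: every $U_t$ acts trivially on $Q/Q^U$.}
For a unit~$z$, let $a(z)\in Q$ be the class of $\tau_{H+zF}$, and put
$$
Y(t,z)=\bigl\{s\in R\,:\,U_s\text{ fixes }(U_t-1)\,a(z)\bigr\}.
$$
This is a group containing~$NR$. By~\eqref{eq:tri}, $U_{1/z}$ fixes~$a(z)$. Hence $1/z\in Y(t,z)$ and $Y(t+1/z,z)=Y(t,z)$. Triangles of the second
kind give
\begin{equation}\label{eq:Y}
Y(t,z_1+z_2)\supset Y(t,z_1)\cap Y(t,z_2),
\end{equation}
and they give $Y(t,z_1+z_2)=Y(t,z_1)$ when $z_2=1/t$.

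Suppose that $c=tz$ and $c+1$ are units, and put $\la=1+1/c$. Then $t+1/z=\la t$ and $z=z/\la+1/(\la t)$. So $Y(t,z)=Y(\la t,z/\la)$, and the product $c$
has not changed. Iterating, we get $\la^j/z\in Y(t,z)$ for all $j\ge0$. If $c$ reduces to a generic element of~$\cO_L/N$, it follows that
$t\cO_L\subset Y(t,z)$.

Now let $s\in R$, and let $t,z$ be any units. Choose $L$ as in Lemma~\ref{l:mono} so that $\cO_L/N$ contains the residues of $s,t,z$. Write
$tz=c_1+c_2$ with $c_i$ generic modulo~$N$. Then \eqref{eq:Y} with $z_i=c_i/t$ gives $s\in Y(t,z)$. Since units generate $R$ additively, the first step follows.

\smallskip\noindent{\em Second step: $U_t$ and $D_\la$ act trivially on $A_0$.}
By the first step and~\eqref{eq:hf}, a root of invertible height $z$ has class $\bh'+\bff(z)$ in $Q/Q^U$. A triangle of the second kind shows that
$\bh'=0$ there. So the image of an element of $A$ in $Q/Q^U$ is $\bff$ of its height, and $A_0$ maps into~$Q^U$. Thus $(U_t-1)A_0$ lies both in $A_0$ and in
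the image of~$B$, so it is zero. Then $\sigma U_t\sigma$ acts trivially on $A_0$ too, and hence so does~$D_\la$.

\smallskip\noindent{\em Third step: a splitting.}
If $x\in A$ lies over a multiple of~$H$, then $\la\mapsto D_\la x-x$ is a homomorphism $R^\times\to A_0$. It is trivial, because units are squares. This
applies to
$$
\beta(z):=U_1\bff(z)+\bff(z)+\be(z),
$$
which lies over $zH$ and is additive in~$z$. Applying $D_t$ to the definition of $\beta(tz)$, we get
$$
U_t\bff(z)=\bff(z)+\beta(tz)+\be(t^2z)\qquad\text{for } t\in R^\times .
$$
The subspace $A_1=\beta(R)+\be(R)+\bff(R)$ maps isomorphically onto $\hL/2\hL$. By the last two displays it is invariant under $U_t$ when $t$ and $t+1$
are units, and hence under all~$U_t$.

The element $\eta=\bh+\bh'$ lies in~$A_0$, so $U_t$ fixes it. The triangle~\eqref{eq:tri} with $z=1$ reads
$\bh'+\bff(1)+\bh+\be(1)=\bh'+U_1\bff(1)$, so $\bh=\beta(1)\in A_1$. By~\eqref{eq:hf}, every root of invertible height is congruent to $\eta$ modulo~$A_1$.
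A triangle of the second kind gives $\eta\in A_1$. Hence $A=A_1$.
\end{proof}

\subsection{The commutators}
By Lemma~\ref{l:ab}, $\cH_\La\subset\bG^2$, so $\cH_\La$ is central. The commutator is therefore an equivariant biadditive map
$\kappa:\hL/2\hL\times\hL/2\hL\to\cH_\La$. Its values generate~$\cH_\La$. Indeed, modulo commutators an element of $\cH_\La$ is a square~$x^2$. Here $x$ lies
over~$2\hL$, so $x\in\bG^2$ and $x^2=1$. It remains to show that $\kappa$ is trivial.

We know that $\kappa$ is trivial on $\zz H+RE$ and on the sides of a unit triangle. Compare the triangle~\eqref{eq:tri} with its image under~$U_t$.
This shows that $\kappa(H+z^{-1}E,\,tzH)$ is trivial for all $t\in R$ and $z\in R^\times$. Taking differences, $\kappa(RE,RH)$ is trivial. Applying $\sigma$ and
then~$U_1$, so are $\kappa(RF,RH)$ and $\kappa(RH,RH)$. Thus the preimage $C\subset\bG$ of $RH$ is central, and $\cH_\La$ is generated by the elements
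$\kappa(yE,zF)$. These are fixed by $U_t$ and by $\sigma U_t\sigma$, hence by~$D_\la$. Therefore
$$
\kappa(yE,zF)=k(yz)
$$
for a homomorphism $k:R\to\cH_\La$.

As in the third step above, $D_\la$ acts trivially on~$C$. If $a\in C$ lies over~$xH$, then $U_sa=a\,\be(-2sx)\,m(s)$ for a homomorphism $m:R\to\cH_\La$.
Applying $D_\la$ gives $m(\la s)=m(s)$. Since $1$ is a sum of two units, $m$ is trivial.

Define $\beta(z)\in C$ by $U_1\bff(z)=\bff(z)\,\beta(z)\,\be(-z)$. For a unit~$t$, applying $D_t$ to this identity with $z=t$ gives
$U_t\bff(1)=\bff(1)\,\beta(t)\,\be(-t^2)$. Let $s$, $t$ and $s+t$ be units. From $U_{s+t}\bff(1)=U_sU_t\bff(1)$ we obtain
$$
\beta(s+t)=\beta(s)\,\beta(t).
$$
On the other hand, applying $U_1$ to $\bff(s+t)=\bff(s)\bff(t)$ and moving $\be(-s)$ past $\bff(t)$, we obtain
$$
\beta(s+t)=\beta(s)\,\beta(t)\,k(st).
$$
So $k(st)$ is trivial. Every unit is such a product~$st$, so $k$ is trivial, and so is~$\cH_\La$. This proves the Main Lemma. \qed

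\section{Balanced curves can be domed}\label{s:proofs}

\subsection{Proof of Theorem~\ref{t:main}}
By \S\ref{ss:obs} and Lemma~\ref{l:hom}, it remains to show that a curve $\ga=[v_1\ldots v_n]$ which is balanced at every prime is zero in~$\cH$. We may
assume $v_1=0$. Each vector $v_{i+1}-v_i$ is a side of a unit triangle, so it is a root of some lattice~$\La_i$. By Lemma~\ref{l:nec} we may assume that
all $\La_i$ are defined over~$K$.

For a lattice $\La$ and points $x,y$ with $x-y\in\La$, let $[x,y]_\La$ be a walk from $x$ to $y$ along roots of~$\La$, viewed as a $1$-chain of $X$
over~$\ff_2$ modulo boundaries. It exists by Lemma~\ref{l:common}, and it is unique by the Main Lemma. If $\La,\La'$ are neighbors, then
Lemma~\ref{l:common} also gives
\begin{equation}\label{eq:glue}
[x,y]_\La=[x,y]_{\La'}\qquad\text{whenever } x-y\in M(\La,\La').
\end{equation}

Let $S$ be the finite set of primes at which the $\La_i$ are not all equal. Let $V$ be the group of $x\in K^3$ that lie in the completion of $\La_1$ at
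every prime outside~$S$. It contains all~$v_i$. For $\fp\in S$ define a graph $Y_\fp$ lying over~$T_\fp$. Its vertices are the pairs $(\La,x+\La)$, with $\La$ a
vertex of $T_\fp$ and $x\in K_\fp^3$. Its edges are the pairs $(\om,x+M_\om)$, where the edge with $\om=\{\La,\La'\}$ joins $(\La,x+\La)$ to $(\La',x+\La')$.

Consider the cube complex $Y=\prod_{\fp\in S}Y_\fp$. A cell of $Y$ specifies one coset for each $\fp\in S$. By the Chinese remainder theorem some $x\in V$
lies in all of them, and we say that $x$ \emph{represents} the cell. A vertex $a$ of $Y$ determines a lattice~$\La$, and its representatives form a coset of
$\La\cap K^3$. Choose one of them,~$o(a)$. An edge $aa'$ determines neighbors $\La,\La'$, and its representatives $x$ form a coset of $M(\La,\La')$. Put
$$
\Phi(aa')=[o(a),x]_\La+[x,o(a')]_{\La'} .
$$
By~\eqref{eq:glue} this does not depend on~$x$. The four edges of a square have a common representative, so their images add up to zero. Thus $\Phi$
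induces a homomorphism $H_1(Y;\ff_2)\to\cH$.

Let $a_i$ be the vertex of $Y$ with lattice $\La_i$ that is represented by~$v_i$. It is also represented by~$v_{i+1}$. Join $a_{i-1}$ to $a_i$ by a path all
of whose edges are represented by~$v_i$. These paths form a loop $\widetilde\ga$, and
$$
\Phi(\widetilde\ga)=\sum_i\Bigl([o(a_{i-1}),v_i]_{\La_{i-1}}+[v_i,o(a_i)]_{\La_i}\Bigr)=\sum_i\,[v_i,v_{i+1}]_{\La_i}=\ga .
$$
By~\eqref{eq:marked}, balance at $\fp$ says that the projection of $\widetilde\ga$ to $Y_\fp$ traverses every edge an even number of times. The K\"unneth
formula, applied to the component of $Y$ containing~$\widetilde\ga$, shows that $\widetilde\ga=0$ in $H_1(Y;\ff_2)$. Hence $\ga=0$ in~$\cH$. \qed

\subsection{Proof of Theorem~\ref{t:rhombi}}
Place the rhombus $[v_1v_2v_3v_4]$ with algebraic vertices, so that $a=|v_1-v_3|$ and $b=|v_2-v_4|$, and let $a,b\in K$. If $a$ and $b$ are integral
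at~$\fp$, then all four sides lie in one maximal lattice, and the rhombus is balanced at~$\fp$. By symmetry, we may now suppose that $b$ is not integral at~$\fp$.

The two sides at $v_1$ then lie in no common maximal lattice, so their subtrees are disjoint. Let $\om$ be an edge of the shortest path joining these subtrees.
The vertex $v_1$ occurs in~\eqref{eq:marked}, and neither $v_2-v_1$ nor $v_4-v_1$ lies in~$M_\om$. So balance forces $v_3-v_1\in M_\om$, which gives
$a\equiv\pm n\bmod\fp$ for an integer~$n$.

Conversely, suppose that $a\equiv n\bmod\fp$. Choose one maximal lattice containing both sides at~$v_2$, and one containing both sides at~$v_4$. Each of them
contains $v_3-v_1$, so $v_3-v_1\in M_\om$ for every $\om$ between them. The two terms of~\eqref{eq:marked} cancel. Now apply Theorem~\ref{t:main}. \qed

\subsection{Proof of Theorem~\ref{t:planar}}
The diagonals satisfy $a^2+b^2=4$. If they are algebraic, they fail to be integral at the same primes, and Theorem~\ref{t:rhombi} gives the result. For a
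fixed combinatorial type of dome, the values of $a$ that occur form a semialgebraic set defined over~$\qq$. It contains no rational number other
than~$1$, so it contains no interval. Hence it is finite and consists of algebraic numbers. \qed

\subsection{Proof of Theorem~\ref{t:integral}}
Place the polygon with algebraic corners, one of them at the origin. Then all corners lie in one lattice~$\La_0$. Given~$\om$, fix the half of the tree
containing~$\La_0$. For a side $[xy]$ of the polygon, choose the same maximal lattice $\La$ for all its unit segments. The contribution of this side to
$\partial_\om\ga$ is zero unless $\om$ separates $\La$ from~$\La_0$. In that case it is $[x+M_\om]+[y+M_\om]$, which is zero by~\eqref{eq:convex}. Now apply
Theorem~\ref{t:main}. \qed

\section{Big picture}\label{s:big}

\subsection{Orientable domes}
Orient~$\ga$, and count the two endpoints of each far side with opposite signs. The proof of Lemma~\ref{l:nec} shows that if $\ga$ has an orientable dome,
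then the signed count vanishes in every coset of every~$M_\om$.

\begin{conj}
For curves with algebraic vertices, this condition is also sufficient for an orientable dome.
\end{conj}

Our proof does not give this. Proposition~\ref{p:cont} rests on the cancellation modulo~$2$ in Lemma~\ref{l:seed}. We also have no control over the genus
of the dome, or over the number of its triangles.

\subsection{Transcendental vertices}
Suppose that a curve with transcendental vertices has a dome. The curves with a dome of the same combinatorial type form a semialgebraic set defined
over~$\qq$, and all algebraic points of this set are balanced. This is how Theorem~\ref{t:planar} was proved, and the same argument recovers
\cite[Thm~1.2]{GP} from Theorem~\ref{t:rhombi}. For a converse one would need domes of bounded size.

\begin{question}
Suppose that all algebraic members of a semialgebraic family of integral curves, defined over~$\qq$, are balanced. Can every member be domed?
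\end{question}

\section{Final remarks}\label{s:fin}

\subsection{}
Balance does not refer to the embedding of $K$ in~$\rr$. So if an algebraic curve can be domed, then so can each of its real Galois conjugates, although
the conjugate of a dome need not be real.

\subsection{}
Places of fields were applied to polyhedra by Connelly, Sabitov and Walz~\cite{CSW}. Gaifullin~\cite{Gai} proved that, for a finite set of points in
dimension three, the clique complex of pairs at finite distance collapses to a graph. The graphs $Y_\fp$ are close in spirit to that result. The
congruence in the definition of $M_\om$ is an arithmetic relative of the zero-sum cycles of Gallet, Grasegger, Legersk\'y and Schicho~\cite{GGLS}. Combining
a valuation with a parity count goes back to Monsky~\cite{Mon}, and Glazyrin and Pak considered this approach to domes in \cite[\S5.4, \S6.4]{GP}.

\subsection{}
The group $\Ga$ is analogous to the tiling groups of Conway and Lagarias~\cite{CL}. The order of the argument in Section~\ref{s:main}, first proving centrality and
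then computing with elementary and diagonal matrices, follows the pattern of the congruence subgroup problem~\cite{BMS}. The repeated rotation in
Lemma~\ref{l:seed} is a variant of the construction in \cite[Lemma~2.1]{GP}.

\end{document}
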